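\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\co}{\mathrm{c}_{\mathrm{o}}^*}
\newcommand{\Com}{[I,B(H)]}

\begin{document}

\title{Counting traces on operator ideals by partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal and Weiss proved that the commutator space $[I,B(H)]$ has uncountable
codimension in an operator ideal $I$ unless the soft interior and soft cover of
$I$ are stable under the arithmetic mean or under the arithmetic mean at
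infinity. This article derives their theorem from one elementary estimate on
partial sums. The proof needs neither the characterization of commutator spaces
nor the theory of arithmetic mean ideals. We also give self-contained proofs of
the version for two ideals, of the criterion for uniqueness of the trace, and of
the ``zero, one, or infinity'' law for soft-edged and soft-complemented ideals.
An example shows that this law fails for general ideals: every finite
codimension occurs.
\end{abstract}

\maketitle

\section{\leftline{\bf Introduction}}

Since the work of J. Calkin \cite{jC41}, two-sided ideals of $B(H)$, for $H$ a
separable infinite-dimensional complex Hilbert space, have been studied through
their sequences of $s$-numbers. The traces on an ideal $I$ are the linear
functionals that annihilate its commutator space $\Com$, the span of the
operators $AB-BA$ with $A\in I$ and $B\in B(H)$. Following work of G. Weiss
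\cite{gW80} and N. Kalton \cite{nK89}, this space was described in terms of
arithmetic means by K. Dykema, T. Figiel, G. Weiss and M. Wodzicki
\cite[Theorem 5.6]{DFWW}.

V. Kaftal and G. Weiss \cite{KW} used that description to count traces. Their
main theorem \cite[Theorem 7.2]{KW} states that $\Com$ has uncountable
codimension in $I$ for

$\bullet$ small ideals whose soft interior is not stable under the arithmetic
mean at infinity,

$\bullet$ large ideals whose soft interior is not stable under the arithmetic
mean,

$\bullet$ all ideals that are neither small nor large.

Their proof rests on the hereditariness of the cone $(F+\Com)^+$, where $F$ is
the finite rank ideal. To establish it they pass from commutators to sequences
and back, using both directions of \cite[Theorem 5.6]{DFWW}, a separate
summability argument, and an analysis of eigenvalue orderings
\cite[5.2, 5.5, 6.1, 6.2]{KW}. They then reach the stability conditions through
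a calculus of arithmetic mean ideals
\cite[3.3, 3.4, 4.1, 4.7, 4.8, 4.10, 4.19, 4.20]{KW}. We know of no other proof.

The point of this article is that the passage back to commutators is
unnecessary, and that the passage to sequences takes one inequality. We keep the
one-parameter family of test operators from \cite[Theorem 7.1]{KW}. If the
codimension is countable, the family satisfies a linear relation modulo
commutators. Approximating these commutators by finite rank ones gives, for each
$s$-number sequence $\eta$ of the soft interior, an $s$-number sequence $\rho$
of $I$ with
\[
\eta_{m+1}+\dots+\eta_n\le m\rho_m+n\rho_n \qquad (n>m,\ m \text{ large}).
\]
Fixing $m$ bounds the arithmetic mean of $\eta$. If $I$ does not contain
$\diag\langle 1/n\rangle$, letting $n\to\infty$ proves at once that $\eta$ is
summable and that its mean at infinity is eventually at most $\rho$. No
eigenvalues are reordered, and no arithmetic mean ideals are formed.

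Sections 2 and 3 contain one lemma each, and the main theorem
(Theorem \ref{T:main}) follows in Section 4. Apart from Calkin's correspondence
and basic facts on $s$-numbers, no result on operator ideals is assumed anywhere
in the paper.

In Section 5 we obtain the companion results
\cite[Theorems 6.6, 7.1 and Corollary 7.5]{KW}. These do require constructing
commutators, and we include the known dyadic construction in full.

In Section 6, which is not needed for the preceding results, we show that every
finite codimension occurs. This disproves the conjecture of \cite{KW} that the
codimension is always zero, one, or infinity. We have not found such an example
in the literature.

\section{\leftline{\bf Preliminaries, arithmetic means and softness}}

Ideals are nonzero and proper, so $F\subset I\subset K(H)$. Diagonal operators
refer to a fixed orthonormal basis $\{e_n\}$. Let $\co$ be the cone of
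nonincreasing sequences tending to $0$, and let
$(D_m\xi)_n:=\xi_{\lceil n/m\rceil}$. The \emph{characteristic set} of $I$ is
\[
\Sigma(I):=\{s(X)\mid X\in I\}=\{\xi\in\co\mid \diag\xi\in I\},
\]
where $s(X)$ is the sequence of $s$-numbers of $X$. By \cite{jC41}, the
characteristic sets are exactly the nonzero hereditary subcones of $\co$ that
are invariant under $D_2$ (and hence under every $D_m$). Set
\[
E(I):=\{x\in\mathbb C^{\mathbb N}\mid |x|\le\rho
\text{ for some }\rho\in\Sigma(I)\}.
\]
This vector space contains the finitely supported sequences, so it suffices to
check $|x_n|\le\rho_n$ for large $n$. Also $\diag x\in I$ for $x\in E(I)$, and
$E(I)\cap\co=\Sigma(I)$.

Let $\omega:=\langle 1/n\rangle$. The \emph{arithmetic mean} of a sequence $x$
and the \emph{arithmetic mean at infinity} of $\xi\in\co$ are given by
\[
(x_a)_n:=\frac1n\sum_{j\le n}x_j,\qquad
(\xi_{a_\infty})_n:=\frac1n\sum_{j>n}\xi_j .
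\]
The latter is $+\infty$ if $\xi\notin\ell^1$. Thus the statement
$\xi_{a_\infty}\in\Sigma(I)$ includes the summability of $\xi$.

\begin{definition}
An ideal $I$ is am-stable (resp., am-$\infty$ stable) if $\xi_a\in\Sigma(I)$
(resp., $\xi_{a_\infty}\in\Sigma(I)$) for every $\xi\in\Sigma(I)$. The mean
attached to $I$ is
\[
M_I\xi:=\begin{cases}
\xi_a&\text{if }\omega\in\Sigma(I),\\
\xi_{a_\infty}&\text{if }\omega\notin\Sigma(I).
\end{cases}
\]
\end{definition}

For $\xi\in\co$ we have $\xi\le\xi_a$ and $\xi_{2n}\le(\xi_{a_\infty})_n$, whence
$\xi_n\le(D_3\xi_{a_\infty})_n$ for $n\ge2$. Therefore
\begin{equation}\label{E:below}
\xi\in\Sigma(I)\quad\text{whenever}\quad
\xi_a\in\Sigma(I)\ \text{ or }\ \xi_{a_\infty}\in\Sigma(I),
\end{equation}
and so these notions of stability agree with those of \cite{KW}.

Let $\mathscr L_1$ be the trace class. The ideal $st^a(\mathscr L_1)$ is
generated by $\omega$ and its iterated arithmetic means. It is contained in
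every am-stable ideal, since $\omega=\langle1,0,0,\dots\rangle_a$. The
characteristic set of $st_{a_\infty}(\mathscr L_1)$ consists of the summable
$\xi\in\co$ whose iterated means at infinity are all summable, so this ideal
contains every am-$\infty$ stable ideal. An ideal is \emph{large} if it contains
$st^a(\mathscr L_1)$ and \emph{small} if it is contained in
$st_{a_\infty}(\mathscr L_1)$.

The \emph{soft interior} and \emph{soft cover} of $I$ are the ideals
$seI\subset I\subset scI$ with
\begin{align*}
\Sigma(seI)&:=\{\eta\in\co\mid \eta\le\alpha\xi
   \text{ for some }\alpha\in\co,\ \xi\in\Sigma(I)\},\\
\Sigma(scI)&:=\{\xi\in\co\mid \alpha\xi\in\Sigma(I)
   \text{ for all }\alpha\in\co\}.
\end{align*}
One calls $I$ \emph{soft-edged} if $I=seI$ and \emph{soft-complemented} if
$I=scI$. We need just one fact about these operations. The inequalities in its
proof are adapted from \cite[Lemmas 3.3 and 4.19]{KW}.

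\begin{lemma}\label{L:soft}
If $M_I$ maps $\Sigma(seI)$ into $\Sigma(I)$, then it maps each of
$\Sigma(seI)$ and $\Sigma(scI)$ into itself.
\end{lemma}

\begin{proof}
Let $\eta\in\Sigma(seI)$, say $\eta\le\alpha\xi$ with $\alpha\in\co$ and
$\xi\in\Sigma(I)$. Then $\zeta:=\alpha^{1/2}\xi\in\Sigma(seI)$. If
$\omega\notin\Sigma(I)$, then
$\eta_{a_\infty}\le\alpha^{1/2}\zeta_{a_\infty}\in\Sigma(seI)$. If
$\omega\in\Sigma(I)$, add $\langle 1/(n\log(n+1))\rangle\in\Sigma(seI)$ to
$\zeta$ to make it nonsummable. Then $\eta=o(\zeta)$ implies
$\eta_a=o(\zeta_a)$, and $\zeta_a\in\Sigma(I)$, so $\eta_a\in\Sigma(seI)$.

Now let $\xi\in\Sigma(scI)$. For every $\beta\in\co$ we have
$\beta\xi=\beta^{1/2}(\beta^{1/2}\xi)\in\Sigma(seI)$, so
$M_I(\beta\xi)\in\Sigma(I)$. Given $\alpha\in\co$, it therefore suffices to find
$\beta\in\co$ with
\[
\alpha\, M_I\xi\le 2M_I(\beta\xi).
\]
If $\omega\in\Sigma(I)$, take $\beta=\alpha$. If $\omega\notin\Sigma(I)$, every
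$\beta\xi$ is summable. Hence so is $\xi$, since otherwise
$\sum_n\xi_n/(\xi_1+\dots+\xi_n)$ would diverge by the Abel--Dini theorem. Choose
$N(n)>n$ with $\sum_{j>n}\xi_j\le2\sum_{n<j\le N(n)}\xi_j$, and take
$\beta_j:=\max\{\alpha_n\mid N(n)\ge j\}$. Then $\beta\in\co$ and
$\beta_j\ge\alpha_n$ for $j\le N(n)$, which gives the inequality.
\end{proof}

\section{\leftline{\bf Commutators and partial sums}}

Part (i) of the next lemma is a form of the necessary condition in
\cite[Theorem 5.6]{DFWW}. Its proof combines finite rank approximation, as in
Pietsch's approach to traces \cite{aP14}, with a comparison of projections like
that in \cite[Section 4]{KLPS}. Part (ii) takes the place of the hereditariness
of $(F+\Com)^+$.

\begin{lemma}\label{L:sums}
Let $x\in E(I)$ and $T\in F$, and assume that $\diag x-T\in\Com$.
\begin{enumerate}
\item[(i)] There is a $\rho\in\Sigma(I)$ with
$|x_1+\dots+x_n-\Tr T|\le n\rho_n$ for all $n$.
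\item[(ii)] If $\eta\in\co$ and $\eta_n\le\operatorname{Re}x_n$ for all large
$n$, then $M_I\eta\in\Sigma(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|x|\le\xi\in\Sigma(I)$, and write
$X:=\diag x=T+\sum_{i=1}^r[A_i,B_i]$ with $A_i\in I$ and $B_i\in B(H)$. Fix $n$.
Choose $A_i'$ of rank less than $n$ with $\|A_i-A_i'\|=s_n(A_i)$, and set
$Y:=T+\sum_{i}[A_i',B_i]$. Then $Y\in F$,
\[
\Tr Y=\Tr T,\qquad
\|X-Y\|\le\sigma_n:=2\sum_{i=1}^r\|B_i\|\,s_n(A_i).
\]
Let $P$ be the projection onto the span of $e_1,\dots,e_n$, and $R$ the
projection onto $PH+YH$. Then $\rank R\le Kn$ with $K:=1+2r+\rank T$. Since
$RY=Y$,
\[
x_1+\dots+x_n-\Tr T=\Tr\big(R(X-Y)\big)-\Tr\big((R-P)X\big).
\]
The projection $R-P$ is orthogonal to $P$, so $\|(R-P)X\|\le\xi_n$. The right
side thus has modulus at most $Kn(\sigma_n+\xi_n)$. Take $\rho:=K(\sigma+\xi)$.

(ii) Let $\eta_n\le\operatorname{Re}x_n$ for $n>N\ge1$. Applying (i) at $m$ and
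at $n$ gives
\[
\eta_{m+1}+\dots+\eta_n\le m\rho_m+n\rho_n\qquad(n>m\ge N).
\]
If $\omega\in\Sigma(I)$, take $m=N$ to get $\eta_a\le\rho+C\omega\in\Sigma(I)$
for some constant $C$. If $\omega\notin\Sigma(I)$, then $\liminf_n n\rho_n=0$.
Letting $n\to\infty$ along a subsequence gives $(\eta_{a_\infty})_m\le\rho_m$
for all $m\ge N$.
\end{proof}

\section{\leftline{\bf Infinite codimension}}

\begin{proposition}\label{P:key}
Let $I$ and $J$ be ideals with $\dim\frac{J+\Com}{F+\Com}<2^{\aleph_0}$. Then
$M_I$ maps $\Sigma(seJ)$ into $\Sigma(I)$.
\end{proposition}

\begin{proof}
Let $\eta\in\Sigma(seJ)$, say $\eta\le\alpha\xi$ with $\alpha\in\co$ and
$\xi\in\Sigma(J)$. The operators $\diag(\alpha^t\xi)$, $0<t<1$, belong to $J$,
so some nontrivial linear combination $\diag x$ of them lies in $F+\Com$. Let
$t$ be the least exponent with a nonzero coefficient, and normalize that
coefficient to $1$. Then $x_n=(1+o(1))\alpha_n^t\xi_n$, so for large $n$,
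\[
\eta_n\le\tfrac12\alpha_n^t\xi_n\le\operatorname{Re}x_n\le|x_n|
\le2\alpha_n^t\xi_n .
\]
As $\diag x\in I$, the lower bound on $|x|$ gives $\alpha^t\xi\in\Sigma(I)$, and
the upper bound then gives $x\in E(I)$. Now apply Lemma \ref{L:sums}(ii).
\end{proof}

The main theorem \cite[Theorem 7.2]{KW} is now immediate.

\begin{theorem}\label{T:main}
Let $I$ be an ideal. If $\dim\frac{I}{\Com}<2^{\aleph_0}$, then $seI$ and $scI$
are both am-stable when $\omega\in\Sigma(I)$, and both am-$\infty$ stable when
$\omega\notin\Sigma(I)$.

Consequently, each of the following conditions implies that $\frac{I}{\Com}$ has
uncountable dimension.
\begin{enumerate}
\item[(i)] $I\subset st_{a_\infty}(\mathscr L_1)$ and $seI$ is not am-$\infty$
stable.
\item[(ii)] $I\supset st^a(\mathscr L_1)$ and $seI$ is not am-stable.
\item[(iii)] $I\not\subset st_{a_\infty}(\mathscr L_1)$ and
$I\not\supset st^a(\mathscr L_1)$.
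\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{P:key} with $J=I$, followed by
Lemma \ref{L:soft}. It settles case (i), where $\omega\notin\Sigma(I)$, and case
(ii), where $\omega\in\Sigma(I)$. It also shows that countable dimension forces
either $I\supset seI\supset st^a(\mathscr L_1)$ or
$I\subset scI\subset st_{a_\infty}(\mathscr L_1)$, which settles (iii).
\end{proof}

\section{\leftline{\bf Uniqueness of traces and soft ideals}}

The remaining results need a converse to Lemma \ref{L:sums}(i). This converse
and its dyadic proof go back to \cite{nK89} and \cite{DFWW}. We use the identity
with two isometries as it appears in \cite[Lemma 1.4]{DK98}.

\begin{lemma}\label{L:converse}
If $x\in E(I)$ and $x_a\in E(I)$, then $\diag x\in\Com$.
\end{lemma}

\begin{proof}
We may assume that $x$ is real. Let $|x|,|x_a|\le\rho\in\Sigma(I)$. For $n$ in
the block $\Delta_k:=\{2^k,\dots,2^{k+1}-1\}$, $k\ge0$, set
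\[
y_n:=2^{-k}\sum_{j\in\Delta_k}x_j,\qquad g_n:=2^{-k}\sum_{j<2^{k+1}}x_j .
\]
Then $|g|\le2\rho$ and $y_n=g_n-\frac12g_{\lfloor n/2\rfloor}$, where $g_0:=0$.
With $G:=\diag g\in I$ and the isometries $V_ie_n:=e_{2n+i}$, this reads
\[
\diag y=\tfrac12[GV_0^*,V_0]+\tfrac12[GV_1^*,V_1].
\]

On $\Delta_k$ the entries of $z:=x-y$ have sum zero and modulus at most
$2\rho_{2^k}$. List them by always choosing a remaining entry whose product with
the current partial sum is nonpositive. All partial sums then have modulus at
most $2\rho_{2^k}$. Let $h_n$ be the partial sum ending with $z_n$, and let
$\pi(n)$ be the index that cyclically precedes $n$ in its list. Then
$|h|\le2D_2\rho$ and $z_n=h_n-h_{\pi(n)}$, because each list has sum zero. With
the unitary $Ue_n:=e_{\pi(n)}$ we get $\diag z=[U,U^*\diag h]\in\Com$.
\end{proof}

Let $Q:=\diag\langle1,0,0,\dots\rangle$. By Lemmas \ref{L:sums}(i) and
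\ref{L:converse},
\begin{equation}\label{E:Q}
Q\in\Com\quad\text{if and only if}\quad\omega\in\Sigma(I).
\end{equation}
A positive $X\in I$ equals $WDW^*$, where $D=\diag s(X)$ and $W$ is an isometry.
Hence
\begin{equation}\label{E:diag}
X-\diag s(X)=[WD,W^*]\in\Com .
\end{equation}

\begin{corollary}\label{C:converse}
If $L$ is an ideal and $M_I$ maps $\Sigma(L)$ into $\Sigma(I)$, then
$L\subset\mathbb CQ+\Com$.
\end{corollary}

\begin{proof}
By \eqref{E:below}, $L\subset I$. Since $L$ is spanned by its positive elements,
by \eqref{E:diag} it suffices to consider $\diag\eta$ for $\eta\in\Sigma(L)$. If
$\omega\in\Sigma(I)$, apply Lemma \ref{L:converse} to $\eta$. Otherwise apply it
to $x:=\eta-\langle\sum_j\eta_j,0,0,\dots\rangle$, for which
$x_a=-\eta_{a_\infty}$.
\end{proof}

The three parts below are Theorem 7.1, Theorem 6.6 and Corollary 7.5 of
\cite{KW}. (In the first, the case $I=\{0\}$ is the same statement as the case
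$I=F$.)

\begin{theorem}\label{T:companions}
Let $I$ and $J$ be ideals.
\begin{enumerate}
\item[(i)] If $seJ\not\subset F+\Com$, then $\frac{J+\Com}{F+\Com}$ has
uncountable dimension.
\item[(ii)] Let $\omega\notin\Sigma(I)$. Then $\dim\frac{I}{\Com}=1$ if and only
if $I=F+\Com$, if and only if $I$ is am-$\infty$ stable. In that case
$I\subset\mathscr L_1$ and $\Com=\{X\in I\mid\Tr X=0\}$, so the traces on $I$
are the multiples of $\Tr$.
\item[(iii)] Let $I$ be soft-edged or soft-complemented. If $\dim\frac{I}{\Com}$
is at most countable, then it is $0$ when $\omega\in\Sigma(I)$ and $1$ when
$\omega\notin\Sigma(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If the dimension is at most countable, Proposition \ref{P:key} and Corollary
\ref{C:converse} give $seJ\subset\mathbb CQ+\Com$.

(ii) By \eqref{E:Q}, the dimension is $1$ exactly when $I=\mathbb CQ+\Com$. This
implies $I=F+\Com$. The latter implies am-$\infty$ stability, by Lemma
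\ref{L:sums}(ii) with $x=\eta\in\Sigma(I)$. Stability implies
$I=\mathbb CQ+\Com$, by Corollary \ref{C:converse}. It also implies
$I\subset\mathscr L_1$, and then $\Tr$ is a nonzero functional on $I$ that
vanishes on the hyperplane $\Com$.

(iii) By Theorem \ref{T:main}, $M_I$ maps $\Sigma(I)$ into itself. Apply
Corollary \ref{C:converse} and \eqref{E:Q}.
\end{proof}

\section{\leftline{\bf Finite codimension}}

The next theorem shows that $seI$ cannot be replaced by $I$ in Theorem
\ref{T:main}(ii), and that softness cannot be dropped from Theorem
\ref{T:companions}(iii). The case $d=1$ answers the question in
\cite[Remark 6.7]{KW}. The construction is suggested by the condition in
\cite[Corollary 7.9]{KW}, with limits replaced by limits along ultrafilters.
Generalized limits of normalized partial sums are a familiar source of traces;
see \cite{jD66} and \cite{jV89}.

\begin{theorem}
For every integer $d\ge1$ there is a large ideal $I$ with
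$\dim\frac{I}{\Com}=d$.
\end{theorem}

\begin{proof}
Let $p_0:=0$ and $p_l:=l!$ for $l\ge1$. Fix distinct free ultrafilters
$\mathcal U_1,\dots,\mathcal U_d$ on $\mathbb N$. Let $\Sigma$ be the set of
$\xi\in\co$ such that $\xi=O(\omega^{1/2})$ and, for some $m\in\mathbb N$,
\begin{equation}\label{E:ultra}
\lim_{l\to\mathcal U_i}\sqrt{p_l}\;\xi_{mp_l}=0\qquad(1\le i\le d).
\end{equation}
Condition \eqref{E:ultra} persists when $m$ increases, and
$(D_2\xi)_{2mp_l}=\xi_{mp_l}$. Hence $\Sigma$ is the characteristic set of an
ideal $I$. It contains every $\xi\in\co$ that is $o(\omega^{1/2})$, in
particular $\omega$ and its iterated means, so $I$ is large.

Let $|x|\le\xi\in\Sigma$ and $S_n:=x_1+\dots+x_n$. Then
\begin{equation}\label{E:S}
S_n=O(\sqrt n)\quad\text{and}\quad |S_k-S_n|\le(k-n)\xi_n\quad\text{for }k\ge n.
\end{equation}
So the limit
\[
\tau_i(x):=\lim_{l\to\mathcal U_i}\frac{S_{mp_l}}{\sqrt{p_l}}
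\]
exists and has the same value for all $m$ satisfying \eqref{E:ultra}, hence for
all large $m$. This defines a linear map
$\tau=(\tau_1,\dots,\tau_d):E(I)\to\mathbb C^d$.

We claim that $\tau(x)=0$ if and only if $x_a\in E(I)$. If
$|x_a|\le\rho\in\Sigma$, then
$|S_{mp_l}|/\sqrt{p_l}\le m\sqrt{p_l}\,\rho_{mp_l}$, and taking $m$ large gives
$\tau(x)=0$. Conversely, let $\tau(x)=0$ and $\rho_n:=\sup_{k\ge n}|S_k|/k$. By
\eqref{E:S}, $\rho=O(\omega^{1/2})$ and $\rho_n\le|S_n|/n+\xi_n$. Taking
$n=mp_l$ shows that $\rho$ satisfies \eqref{E:ultra}. Thus
$|x_a|\le\rho\in\Sigma$.

The map $x\mapsto\diag x+\Com$ takes $E(I)$ onto $I/\Com$ by \eqref{E:diag}. By
the claim and Lemmas \ref{L:sums}(i) and \ref{L:converse}, its kernel is
$\ker\tau$. It remains to show that $\tau$ is onto.

For a bounded sequence $c$ and $p_{l-1}<j\le p_l$, set $\xi_j:=p_l^{-1/2}$ and
$x_j:=c_l\xi_j$. Then $\xi\le\omega^{1/2}$ and
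$\sqrt{p_l}\,\xi_{2p_l}=(l+1)^{-1/2}$. So $\xi$ satisfies \eqref{E:ultra} with
$m=2$, and $x\in E(I)$. Moreover,
\[
\frac{S_{2p_l}}{\sqrt{p_l}}
=\frac{S_{p_{l-1}}}{\sqrt{p_l}}+c_l\Big(1-\frac{p_{l-1}}{p_l}\Big)
+\frac{c_{l+1}}{\sqrt{l+1}}
=c_l+O(l^{-1/2}).
\]
Hence $\tau_i(x)=\lim_{l\to\mathcal U_i}c_l$. Finitely many distinct
ultrafilters contain pairwise disjoint sets, so these $d$ limits can be
prescribed arbitrarily.
\end{proof}

\end{document}
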